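# The big-jump domain of a random walk: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a random walk with an arbitrary step distribution, we determine when large deviations beyond a level $t_n$ are caused by a single big jump. We assume no moments, no regularity of the tail and no domain of attraction. The levels $t_n$ must only be large deviations that increase at least at a polynomial rate. Two explicit conditions, involving one and two summands, decide whether some multiple of $t_n$ lies in the big-jump domain, and an explicit constant $\kappa$ gives the critical multiple. For every centred law attracted to the normal law we also settle the critical case. In particular, we identify exactly the centred finite-variance laws for which $P(S_n>x)\sim nP(X>x)$ uniformly in $x\ge cn$.

## 1. Introduction and results

Let $X,X_1,X_2,\dots$ be i.i.d. with law $F$, and suppose $\bar F(x)=P(X>x)>0$ for all $x$. Put $S_n=\sum_{i\le n}X_i$ and $M_n=\max_{i\le n}X_i$. A basic problem of heavy-tailed large deviations is to find the sequences $t_n$ for which

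$$\sup_{s\ge t_n}\Big|\frac{P(S_n>s)}{n\bar F(s)}-1\Big|\to0. \tag{R}$$

Behind (R) is the principle of a single big jump: the events $\{S_n>s\}$ and $\{M_n>s\}$ essentially coincide. Writing $\Delta_n(s)$ for their symmetric difference, this principle is

$$\sup_{s\ge t_n}\frac{P(\Delta_n(s))}{n\bar F(s)}\to0. \tag{BJ}$$

If $n\bar F(t_n)\to0$, then (BJ) implies (R).

### Previous results

Cline and Hsing [CH] observed that (R) holds for some $t_n$ whenever $F$ is subexponential. They gave sufficient conditions on $t_n$ when $-\log\bar F$ is slowly varying, and wrote: "We do not know of a unified approach that will work for all subexponential distributions."

Sharp results, including some necessary and sufficient conditions, are known for tails with prescribed regularity. Examples are regularly varying, intermediate regularly varying and semiexponential tails. See the survey [N], Rozovskii [R1, R2], Borovkov and Mogulskii [BM], and Berger, Birkner and Yuan [BBY]. See also Pinelis [Pi] on the equivalence of sums and maxima.

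The most general theorem I know is that of Denisov, Dieker and Shneer [DDS, Theorem 2.1]. It covers all subexponential laws and gives a sufficient condition in terms of four auxiliary sequences. One of these is itself defined by a large-deviation estimate for $n$ summands. For the linear domain $t_n=cn$, sufficient conditions appear in [DDS, Corollary 2.1] and, for Lévy processes, in [WX]. To my knowledge, no criterion was known that is both necessary and sufficient without regularity assumptions on the tail.

### The criterion

A **threshold** is a positive nondecreasing sequence $t_n$ such that $S_n/t_n\to0$ in probability (the setting of [CH]) and, for some constants $C,d\ge1$,

$$n/m\le C\,(t_n/t_m)^d\qquad\text{for all } m\le n. \tag{P}$$

Condition (P) does not involve $F$. It holds for every nondecreasing regularly varying sequence of positive index, and whenever $t_n/n^\delta$ is nondecreasing for some $\delta>0$.

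Let $\tau_h(x)=\max(-h,\min(x,h))$. We use a version of Pruitt's function [Pr],

$$Q(h)=h^{-2}E\tau_h(X)^2+h^{-1}|E\tau_h(X)|.$$

It is continuous, positive, and tends to $0$. Fix any nondecreasing $b_n\to\infty$ with $nQ(b_n)$ bounded away from $0$ and $\infty$. For a centred law with finite variance one can take $b_n=\sqrt n$. The two conditions are

$$\sup_{s\ge t_n}\frac{\bar F(s)}{\bar F(s+b_n)}\to1, \tag{I}$$

$$\sup_{s\ge t_n}\frac{n\,P\big(\Delta_2(s),\ |X_1|>b_n,\ |X_2|>b_n\big)}{\bar F(s)}\to0. \tag{II}$$

Put $a_n=-\log(n\bar F(t_n))$, which tends to $\infty$, and $w_n=t_n/a_n$. The truncation level $w_n$ comes from [CH]. Define

$$\varphi_n(\theta)=\frac n{a_n}\log Ee^{\theta\min(X/w_n,\,1)},\qquad \kappa_n=\inf_{\theta>0}\frac{1+\varphi_n(\theta)}{\theta},\qquad \kappa=\limsup_{n\to\infty}\kappa_n .$$

**Theorem 1.** *Let $F$ be arbitrary, let $t_n$ be a threshold, and let $c>0$.*

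*(a) If (I) or (II) fails, then (BJ) fails for the sequence $ct_n$, whatever $c$ is.*

*(b) If (I) and (II) hold, then (BJ) holds for $ct_n$ when $c>\kappa$, and both (BJ) and (R) fail when $c<\kappa$.*

*(c) If (I) and (II) hold, then for every $c$, including $c=\kappa$, (BJ) holds for $ct_n$ if and only if $P(S_n>ct_n,\,M_n\le ct_n/2)=o(n\bar F(ct_n))$.*

The next result shows that the same conditions are necessary for (R), and even for its upper half.

**Theorem 2.** *Let $t_n$ be a threshold and suppose $\liminf P(S_n\ge0)>0$. Then (BJ) and (R) are both equivalent to*

$$\limsup_{n\to\infty}\ \sup_{s\ge t_n}\frac{P(S_n>s)}{n\bar F(s)}\le1 .$$

The hypothesis holds for all nonnegative laws, all symmetric laws, and all centred laws attracted to a stable law of index in $(1,2]$.

In the domain of attraction of the normal law the critical case is explicit too. Write

$$K(h,s)=P(X_1+X_2>s,\ X_1>h,\ X_2>h),\qquad H_n=a_n\sup_{\theta\ge0}\big(\theta-\varphi_n(\theta)\big).$$

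**Theorem 3.** *Suppose $EX=0$ and $V(x)=E[X^2;|X|\le x]$ is slowly varying. A threshold $t_n$ satisfies (R) if and only if (I) holds together with*

$$\sup_{s\ge t_n}\frac{nK(b_n,s)}{\bar F(s)}\to0, \tag{II'}$$

$$H_n-a_n+\tfrac12\log a_n\to\infty. \tag{III}$$

*Under (I) and (II′), $\ \kappa=\limsup\sqrt{2na_nV(w_n)}/t_n$.*

**Corollary 4.** *Let $EX=0$.*

*(a) (BJ) holds for $cn$, for one or equivalently all $c>0$, if and only if (I) and (II) hold with $t_n=n$.*

*(b) Suppose $EX^2<\infty$ and $t_n$ is positive, nondecreasing and regularly varying of index greater than $1/2$. Then (R) is equivalent to (I) and (II′).*

*(c) Suppose $EX^2<\infty$. Then $P(S_n>x)\sim n\bar F(x)$ uniformly in $x\ge cn$ if and only if, as $x\to\infty$,*

$$\bar F(x-\sqrt x)\sim\bar F(x)\qquad\text{and}\qquad xK(\sqrt x,x)=o(\bar F(x)).$$

For unit variance, [DDS, Section 1] describes the boundary heuristically by two effects: insensitivity of the tail on the scale $\sqrt n$, and the equation $t_n^2\sim2na_n$. Theorem 3 confirms both and shows that exactly one more condition, (II′), is needed. Section 8 shows that (II′) is not redundant, that our theorem can improve on [DDS] by a power of $n$, and that (P) cannot be dropped.

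There are two limits to these results. Outside the normal domain of attraction, the single value $c=\kappa$ is decided only by the non-explicit test in Theorem 1(c). Local probabilities are not treated.

The decomposition by the number of large summands follows [R1, DDS]. The main new steps are the necessity arguments (Lemma 7 and Theorem 2), a convolution bound that uses all smaller scales (Lemma 8), and the fact that (I) and (II) by themselves force an exponential bound on intermediate jumps (Lemma 10).

## 2. Preliminaries

We often omit the index $n$. Directly from the definition, for $h'\ge h$,

$$P(|X|>h)\le Q(h),\qquad Q(h')\le \frac h{h'}Q(h)+2P(|X|>h)\le3Q(h). \tag{1}$$

Call a positive sequence $h_n$ **large** if $nQ(h_n)\to0$. By the classical degenerate convergence criterion, this is equivalent to $S_n/h_n\to0$ in probability, and also to $S_{n-1}/h_n\to0$ in probability. Thresholds are large, and so are constant multiples and pairwise minima of large sequences. By (1), a large sequence eventually exceeds $b_n$.

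If $h$ is large and $L>0$ is fixed, then

$$P(M_n>h)\to0,\qquad \max_{j\le n}P(|S_j|>h)\to0,\qquad \max_{j\le n}\big(Ee^{L\tau_h(X)/h}\big)^j\le1+o(1). \tag{2}$$

The second statement follows from truncation and Chebyshev's inequality. The third follows from $Ee^{L\tau_h(X)/h}\le1+O(Q(h))$.

Call $r_n\ge0$ **invisible beyond** $v_n$ if $\sup_{s\ge v_n}\bar F(s)/\bar F(s+r_n)\to1$. Constant multiples of an invisible sequence are invisible.

Put $B(h,s)=P(\Delta_2(s),|X_1|>h,|X_2|>h)$. The events defining $B(h,s)$ and $K(h,s)$ coincide on $\{M_2\le s\}$. Hence

$$|K(h,s)-B(h,s)|\le2P(|X|>h)\bar F(s). \tag{3}$$

For $x\ge t_1$ let $N(x)=\max\{m:t_m\le x\}$. Applying (P) with $m=N(x)+1$ when $x<t_n$ gives

$$\frac n{N(x)\wedge n}\le2C\max(1,t_n/x)^d. \tag{4}$$

**Lemma 5.** *Let $h_n\le v_n$ be large. Suppose that $\bar F(s\pm h_n)\sim\bar F(s)$ and $nK(h_n,s)=o(\bar F(s))$, uniformly in $s\ge v_n$. Then (I) and (II) hold with $v_n$ in place of $t_n$.*

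*Proof.* (I) holds because eventually $b_n\le h$. If $\Delta_2(s)$ occurs and $|X_2|\le h$, then $s-h<X_1\le s+h$. Therefore

$$B(b_n,s)\le B(h,s)+2Q(b_n)\,P(s-h<X\le s+h).$$

Now use (3) and $nQ(b_n)=O(1)$. ∎

## 3. Scale invariance and necessity

**Lemma 6.** *Assume (I) and (II) for a threshold $t_n$. There are a large sequence $h$ and sequences $u$ and $\varepsilon\to0$, with $h=o(u)$ and $u=o(t_n)$, such that for large $n$*

$$\bar F(x)\le e^{\varepsilon(1+y/h)}\,\bar F(x+y)\qquad(x\ge u,\ y\ge0), \tag{5}$$

$$nK(h,x)\le\varepsilon\max(1,u/x)^d\,\bar F(x\vee h)\qquad(x>0). \tag{6}$$

*Consequently (I) and (II) hold for $ct_n$, for every $c>0$.*

*Proof.* Fix $\delta\in(0,1)$ and let $q_n=\min\{q\ge b_n:nP(|X|>q)\le\delta\}$. We claim that $q_n$ is invisible beyond $t_n$.

For those $n$ with $q_n\le2b_n$, this follows from (I). Otherwise $r=q_n/2$ exceeds $b_n$, and $nP(|X|>r)>\delta$. Since $n\bar F(t_n)\to0$, for large $n$ one of $nP(X<-r)$ and $nP(r<X\le t_n)$ exceeds $\delta/3$. For $s\ge t_n$,

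$$\{s<X_1\le s+r,\ X_2<-r\}\subset\Delta_2(s),$$
$$\{s<X_1\le s+r,\ r<X_2\le t_n\}\subset\Delta_2(s+r).$$

On both events $|X_1|,|X_2|>b_n$. So (II) gives $P(s<X\le s+r)=o(\bar F(s))$ uniformly in $s\ge t_n$, which proves the claim.

Thus $q_n/\delta$ is invisible beyond $t_n$. By (1), $nQ(q_n/\delta)\le3\delta nQ(b_n)+2\delta$. Let $\delta\to0$ slowly with $n$ and take the minimum with $t_n$. This gives a large sequence $g_n\le t_n$ that is invisible beyond $t_n$.

Choose $m=m_n\to\infty$ with $n/m\to\infty$ so slowly that $nQ(g_m)\to0$, and put $h=g_m$. Then $h$ is large and invisible beyond $t_m$, and $h\le t_m=o(t_n)$ by (P). Iteration gives (5) for any $u\ge t_m$.

For $x\ge h$ let $k=N(x)\wedge n$. Then $x\ge t_k$, $b_k\le h$, and $k\to\infty$ uniformly in $x$. By (3), (II) and (4), there is $\eta_n\to0$ such that

$$nK(h,x)\le nB(b_k,x)+2nQ(h)\bar F(x)\le\eta_n\max(1,t_n/x)^d\,\bar F(x).$$

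For $x<h$ we have $nK(h,x)=n\bar F(h)^2=o(\bar F(h))$. Choose $u$ with $t_n/u\to\infty$ so slowly that $t_m=o(u)$ and $\eta_n(t_n/u)^d\to0$. This gives (6).

The last assertion follows from Lemma 5. ∎

**Lemma 7.** *For a threshold, (BJ) implies (I) and (II).*

*Proof.* Fix $\delta\in(0,1)$ and let $r=r_n=\max\{r\ge0:P(|S_{n-1}|\ge r)\ge\delta\}$. This is positive for large $n$, since $P(S_{n-1}=0)\to0$. For large $n$, one of the events

$$\{S_{n-1}\le-r,\ M_{n-1}\le t_n\},\qquad\{S_{n-1}\ge r,\ M_{n-1}\le t_n\}$$

has probability at least $\delta/3$.

Let $s\ge t_n$, and insert a summand lying in $(s,s+r]$ at any of the $n$ positions. The resulting $n$ events are disjoint. They lie in $\Delta_n(s)$ in the first case and in $\Delta_n(s+r)$ in the second. Hence

$$\tfrac{\delta}{3}\,nP(s<X\le s+r)\le P(\Delta_n(s))+P(\Delta_n(s+r))=o(n\bar F(s)).$$

So $r_n/\delta$ is invisible beyond $t_n$, while $P(|S_{n-1}|>r_n)\le\delta$. Letting $\delta\to0$ slowly and taking the minimum with $t_n$, we obtain a large $h\le t_n$ that is invisible beyond $t_n$.

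Now let $s\ge2t_n$. For $i<j$, consider the event that $X_i,X_j\in(h,s-h]$, that $X_i+X_j>s$, and that the other summands are at most $h$ and have sum at least $-h$. These events are disjoint and lie in $\Delta_n(s-h)$. By (2),

$$K(h,s)\le(1+o(1))\binom n2^{-1}P(\Delta_n(s-h))+2\bar F(h)\bar F(s-h)=o(\bar F(s)/n).$$

Lemma 5 gives (I) and (II) for $2t_n$. Lemma 6 then gives them for $t_n$. ∎

Lemmas 6 and 7, applied to $ct_n$, prove Theorem 1(a).

## 4. From two jumps to any number of jumps

The next lemma refines [DDS, Lemma 2.4]. It allows the two-jump bound to deteriorate at small arguments.

**Lemma 8.** *Let $\mu$ be a finite measure on $(0,\infty)$, and write $\bar\mu(x)=\mu(x,\infty)$. Suppose that $\overline{\mu*\mu}(x)\le\rho(x)\bar\mu(x)$ for all $x>0$, with $\rho$ nonincreasing. Then for $k\ge1$ and $x>0$,*

$$\overline{\mu^{*k}}(x)\le k!\,\bar\mu(x)\prod_{j=2}^k\rho(jx/k).$$

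*Proof.* We use induction on $k$, the case $k=1$ being trivial. If $k$ numbers have sum greater than $x$ and $y$ is the smallest, then the others have sum greater than $x_y=\max(x-y,(k-1)x/k)$. By symmetry and the induction hypothesis,

$$\overline{\mu^{*k}}(x)\le k\int\overline{\mu^{*(k-1)}}(x_y)\,\mu(dy)\le k!\prod_{j=2}^{k-1}\rho(jx/k)\int\bar\mu(x-y)\,\mu(dy).$$

The last integral equals $\overline{\mu*\mu}(x)\le\rho(x)\bar\mu(x)$. ∎

For the rest of this section and the next, assume (I) and (II). Take $h,u,\varepsilon$ from Lemma 6, and write $t=t_n$.

Let $\mu$ be the restriction of $nF$ to $(h,\infty)$. By (6), Lemma 8 applies with $\rho(x)=\varepsilon\max(1,u/x)^d$. Since $k^k/k!\le e^{k-1}$, we get

$$\frac1{k!}\,\overline{\mu^{*k}}(x)\le(e^d\varepsilon)^{k-1}\,n\bar F(x)\qquad(x\ge u,\ k\ge1). \tag{7}$$

Put $W=\sum_{i\le n}X_i1_{\{X_i>h\}}$ and $G(s)=P(S_n>s,\ W\le u)$. Note that $W\le u$ implies $M_n\le u$.

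**Lemma 9.** *Uniformly in $s\ge u$,*

$$P(\Delta_n(s))=G(s)+o(n\bar F(s)).$$

*For large $n$, we also have $G(s)/\bar F(s)\le2G(x)/\bar F(x)$ whenever $s\ge x\ge u$.*

*Proof.* Decompose by the number $k$ of summands above $h$, and use $\binom nk\le n^k/k!$. With $S_0=0$ and $M_0=-\infty$,

$$P(S_n>s,\ W>u)\le\sum_{k=1}^n\frac1{k!}\,E\Big[\overline{\mu^{*k}}\big(u\vee(s-S_{n-k})\big);\ M_{n-k}\le h\Big].$$

By (5) and convexity, for every real $z$,

$$\bar F(u\vee(s-z))\le e^{\varepsilon(1+z^+/h)}\bar F(s)\le e^\varepsilon(1+\varepsilon e^{z/h})\bar F(s).$$

On $\{M_j\le h\}$ we have $S_j\le\sum_{i\le j}\tau_h(X_i)$. So (2) and (7) give

$$P(S_n>s,\ W>u)\le(1+o(1))\,n\bar F(s). \tag{8}$$

On the other hand,

$$P(S_n>s,\ M_n>s)\ge n\bar F(s+h)\,P(S_{n-1}\ge-h,\ M_{n-1}\le h)=(1-o(1))\,n\bar F(s).$$

Hence

$$P(\Delta_n(s))=P(S_n>s)+P(M_n>s)-2P(S_n>s,M_n>s)\le G(s)+o(n\bar F(s)).$$

Also $P(\Delta_n(s))\ge G(s)$. This proves the first assertion.

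For the second we use the standard stopping argument behind the Ottaviani and Hoffmann-Jørgensen inequalities. Let $Z_j$ be the random walk whose steps have the law of $X$ given $X\le h$. By (2), $\beta=\max_{j\le n}P(|Z_j|>h)\to0$.

For $z\ge0$, let $\sigma$ be the first time that $Z$ exceeds $z+h$. Then $z+h<Z_\sigma\le z+2h$, so for $j\le n$,

$$P(Z_j>z+3h)\le\beta P(\sigma\le j),\qquad P(Z_j>z)\ge(1-\beta)P(\sigma\le j).$$

Condition on the positions and values of the summands above $h$, and take $z=s-W$. This gives $G(s+3h)\le\frac\beta{1-\beta}G(s)$ for $s\ge u$. With $j=\lfloor(s-x)/(3h)\rfloor$, (5) now yields

$$\frac{G(s)}{\bar F(s)}\le\Big(\frac\beta{1-\beta}\Big)^je^{\varepsilon(4+3j)}\frac{G(x)}{\bar F(x)}\le2\,\frac{G(x)}{\bar F(x)}.\qquad∎$$

For $u\le v\le ct$ we have $G(ct)\le P(S_n>ct,M_n\le v)\le P(\Delta_n(ct))$. So for any such sequence $v$,

$$\text{(BJ) for }ct_n\iff G(ct)=o(n\bar F(ct))\iff P(S_n>ct,\ M_n\le v)=o(n\bar F(ct)). \tag{9}$$

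This proves Theorem 1(c).

## 5. The constant $\kappa$: proof of Theorem 1(b)

Write $a=a_n$ and $w=t/a$. By (I), $\bar F(x+1)\sim\bar F(x)$. Hence $-\log\bar F(x)=o(x)$, and $w\to\infty$.

The conditions in (9) can be checked along subsequences. We may therefore treat the cases $w\ge h$ and $w<h$ separately.

### Case A: $w\ge h$

Here $w$ is large by (1). So (2) gives $\varphi_n(\theta)\le o(1)$ for each $\theta$, and $\limsup\kappa_n\le0$.

Fix $c>0$. Since $a\le t/h$, (5) gives $n\bar F(ct)\ge e^{-2t/h}$ for large $n$. Markov's inequality and (2), with $L=3/c$, give

$$G(ct)\le P\Big(\sum_{i\le n}\tau_h(X_i)>ct-u\Big)\le2e^{-(3-o(1))t/h}.$$

So the conditions in (9) hold for every $c>0$.

### Case B: $w<h$

Here $t/h<a$. By (5), for each fixed $c>0$,

$$n\bar F(x)=e^{-a(1+o(1))}\qquad\text{uniformly in }u\le x\le ct. \tag{10}$$

**Lemma 10.** *In Case B, $\ nE[e^{LX/w};\,w<X\le u]\to0$ for every $L>0$. In particular $n\bar F(w)\to0$.*

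*Proof.* For all sufficiently large $y$ and all $x\ge y$,

$$\bar F(x)\le\Big(2+\frac1{N(x)\bar F(y)}\Big)\bar F(x+y). \tag{11}$$

Indeed, let $m=N(x)$. If $y\le b_m$, then (11) follows from (I). If $y>b_m$, split the event $\{X_1>x,X_2>y\}$ according to whether $M_2\le x+y$. Then (II) gives

$$\bar F(x)\bar F(y)\le B(b_m,x+y)+2\bar F(y)\bar F(x+y)\le\big(m^{-1}+2\bar F(y)\big)\bar F(x+y).$$

Now let $w\le y\le u$. Put $p=\min(1,n\bar F(y))$, $k=\lceil u/y\rceil\le2u/y$, and $R=t/u\to\infty$. For $1\le j<k$, (4) bounds the factor in (11) at $x=jy$ by $4C(Rk/j)^d/p$. Multiplying these inequalities gives

$$p\le n\bar F(y)\le\big(4C(eR)^d/p\big)^{k-1}\,n\bar F(u).$$

By (10), $n\bar F(u)\le e^{-a/2}$ for large $n$. Taking $k$-th roots, we get, uniformly in $y$,

$$p\le4C(eR)^de^{-a/(2k)}\le4C(eR)^de^{-Ry/(4w)}\le e^{-Ry/(8w)}<1.$$

So $n\bar F(y)\le e^{-Ry/(8w)}$ on $[w,u]$. The quantity in the lemma is therefore at most $\sum_{j\ge1}e^{L(j+1)-Rj/8}$, which tends to $0$. ∎

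By Lemma 10, $E[e^{\theta X/w};X\le u]$ and $Ee^{\theta\min(X/w,1)}$ differ by $o(1/n)$, uniformly for $\theta\in[0,L]$. Both tend to $1$. Hence, uniformly on $[0,L]$,

$$n\log E[e^{\theta X/w};X\le u]=a\varphi_n(\theta)+o(1). \tag{12}$$

Also $e^{a\varphi_n(\theta)}\ge e^{-\theta h/w}P(S_n\ge-h,\ M_n\le w)$. This probability tends to $1$ in both Cases A and B, and $h/(aw)=h/t\to0$. So in both cases there is $\delta_n\to0$ with

$$\varphi_n(\theta)\ge-\delta_n(1+\theta)\qquad\text{for all }\theta\ge0. \tag{13}$$

**Suppose $c>\kappa$.** Only Case B remains. Choose $c'$ with $\max(\kappa,0)<c'<c$. By convexity, $\varphi_n(\theta)/\theta$ is nondecreasing. So restricting the infimum in $\kappa_n$ to $\theta\le L$ raises it by at most $1/L$.

For a suitable fixed $L$ and large $n$, there is therefore $\theta_n\in(0,L]$ with $1+\varphi_n(\theta_n)\le c'\theta_n$. By (13), $\theta_n\ge1/c'-o(1)$. Markov's inequality and (12) give

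$$P(S_n>ct,\ M_n\le u)\le e^{-a(c\theta_n-\varphi_n(\theta_n))+o(1)}\le e^{-a(c/c'-o(1))}.$$

By (10) this is $o(n\bar F(ct))$, and (9) gives (BJ).

**Suppose $c<\kappa$.** Choose $c<c'<c''<\kappa$ and a subsequence on which $\kappa_n\ge c''$. This subsequence eventually lies in Case B. Let

$$Y=\max(-h,\min(X,w))/w,\qquad\chi(\theta)=\frac na\log Ee^{\theta Y}.$$

Then $\chi(\theta)\ge\varphi_n(\theta)\ge c''\theta-1$, and $\chi'(0)\le(n/t)E\tau_h(X)=o(1)$. With $L=1/(c''-c')$, convexity gives $\chi'(L)\ge\chi(L)/L\ge c'$. So $\chi'(\theta)=c'$ for some $\theta\in(0,L]$.

Average the lower bounds $c''\theta-1$ and (13) for $\chi(\theta)$, with weights $c'/c''$ and $1-c'/c''$. This gives

$$c'\theta-\chi(\theta)\le c'/c''+o(1).$$

Tilt the law of each $Y_i$ by $e^{\theta Y_i}$. Under the tilted law, $\Sigma=\sum_{i\le n}Y_i$ has mean $c'a$. Its variance is at most $2e^LnQ(h)h^2/w^2=o(a^2)$. Thus $\Sigma=c'a+o(a)$ with tilted probability tending to $1$. Undoing the tilt,

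$$P(\Sigma>ca)\ge e^{-a(c'/c''+o(1))}.$$

On the event $\{\min_{i\le n}X_i\ge-h\}$, whose probability tends to $1$, we have $S_n\ge w\Sigma$. This event and $\{\Sigma>ca\}$ are both increasing in the independent variables $X_i$. They are therefore positively correlated, by Harris's inequality. Hence $P(S_n>ct)\ge e^{-a(c'/c''+o(1))}$.

By (10), $P(S_n>ct)/(n\bar F(ct))\to\infty$ along the subsequence. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

It suffices to show that the upper bound implies (BJ). Let $m=n-1$ and $A=\{S_m\le t_n/2,\ M_m\le t_n/2\}$, so that $P(A)\to1$.

For $x\ge t_n$ and $i\le n$, consider the event that $S_n>x$ and the summands other than $X_i$ satisfy the conditions of $A$. On this event $X_i>t_n/2$, so these $n$ events are disjoint. The upper bound therefore gives

$$E[\bar F(x-S_m);A]\le(1+o(1))\bar F(x)\qquad\text{uniformly in }x\ge t_n.$$

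Fix $s\ge t_n$ and put $f(y)=\bar F(s+y^+)/\bar F(s)\in[0,1]$. Then

$$Ef(y-S_m)\le f(y)+\delta_n\qquad\text{for all real }y,$$

with $\delta_n\to0$ independent of $s$ and $y$. For $y\ge0$ this follows from the previous display. For $y<0$ it is trivial, since $f(y)=1$.

So $f(-S_{jm})-j\delta_n$, $j\ge1$, is a supermartingale. Stop it at the first $j\ge1$ with $S_{jm}\ge0$, or at $k$ if that comes first. We get

$$Ef(-S_m)\ge1-\pi_k-k\delta_n,\qquad \pi_k=P(S_m<0,\,S_{2m}<0,\dots,S_{km}<0).$$

The Sparre Andersen identity [F, XII.7] states that

$$1+\sum_{k\ge1}\pi_kz^k=\exp\Big(\sum_{j\ge1}\frac{z^j}jP(S_{jm}<0)\Big).$$

There is $p\in(0,1)$ such that $P(S_{jm}<0)\le1-p$ for all $j\ge1$ and all large $n$. Comparing coefficients with $(1-z)^{p-1}$ gives $\pi_k\le\prod_{j\le k}(1-p/j)$. Let $n\to\infty$ and then $k\to\infty$. It follows that $Ef(-S_m)\to1$, uniformly in $s\ge t_n$. Hence

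$$P(M_n>s,\ S_n\le s)\le n\bar F(s)\big(1-Ef(-S_m)\big)=o(n\bar F(s)).$$

Finally,

$$P(\Delta_n(s))=P(S_n>s)-P(M_n>s)+2P(M_n>s,\ S_n\le s),$$

and $P(M_n>s)\sim n\bar F(s)$ uniformly in $s\ge t_n$. This proves (BJ). ∎

## 7. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** Slow variation of $V$ implies [F, VIII.9 and XVII.5]

$$x^2P(|X|>x)+xE[|X|;|X|>x]=o(V(x)). \tag{14}$$

Hence $Q(x)\sim V(x)/x^2$ and $nP(|X|>b_n)\to0$. By (3), (II) is equivalent to (II′). The central limit theorem gives $P(S_n\ge0)\to1/2$, so (R) is equivalent to (BJ).

By Lemma 7 we may assume (I) and (II). By (9) it remains to show that, of the two sequences

$$r_n=e^aP(S_n>t,\ M_n\le u),\qquad r_n'=e^{a-H_n}/\sqrt{4\pi a},$$

one tends to $0$ if and only if the other does.

Put $q=V(w)/w^2\to0$ and $v_n=nq/a=naV(w)/t^2$. Use Taylor's formula on $\{|X|\le\delta w\}$ and (14) on its complement, and let $\delta\to0$. This gives, uniformly for bounded $\theta\ge0$,

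$$\varphi_n(\theta)=v_n\big(\theta^2/2+o(1)\big). \tag{15}$$

Pass to a subsequence on which $v_n\to v\in[0,\infty]$. Then

$$\kappa_n\to\sqrt{2v},\qquad H_n/a\to1/(2v).$$

For $0<v<\infty$ this follows from (15) and convexity. For $v=0$ it follows from (15) and (13). For $v=\infty$, use (13) on $[0,\theta_0]$ and the monotonicity of $\varphi_n(\theta)/\theta$ on $[\theta_0,\infty)$, and let $\theta_0\to0$. This proves the formula for $\kappa$.

If $v<1/2$, then $r_n'\to0$, and $r_n\to0$ by Section 5. If $v>1/2$, then $r_n'\to\infty$, and $r_n\to\infty$ by Section 5 and (8). We finish by showing that $r_n\sim r_n'$ when $v=1/2$.

Since $\kappa_n\to1$, we are in Case B. By (12) and (15), the convex functions

$$\chi(\theta)=\frac na\log E[e^{\theta X/w};X\le u]$$

converge to $\theta^2/4$. So there is $\theta=\theta_n\to2$ with $\chi'(\theta)=1$. The supremum defining $H_n$ is also attained near $2$. Thus (12) gives $a(\theta-\chi(\theta))=H_n+o(1)$.

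Under $\tilde P$, let the summands be i.i.d. with law proportional to $e^{\theta x/w}1_{\{x\le u\}}F(dx)$. Put $Y=X/w$. Then

$$\tilde EY=a/n\sim2q,\qquad\tilde EY^2\sim q,\qquad\tilde E|Y|^3=o(q).$$

To check the last two relations, split into three regions:

- The region $|Y|\le\delta$ contributes $(1+O(\delta)+o(1))q$ and $O(\delta q)$ respectively.
- The region $|Y|>\delta,\ Y\le1$ contributes $o(q)$, by (14).
- The region $Y>1$ contributes $o(1/n)=o(q)$, by Lemma 10.

So under $\tilde P$, the variable $\xi=S_n/w-a$ has mean $0$ and variance asymptotic to $a/2$. By the Berry–Esseen theorem, its distribution function is uniformly within $o(a^{-1/2})$ of the normal one with the same mean and variance. Therefore

$$P(S_n>t,\ M_n\le u)=e^{-H_n+o(1)}\int_0^\infty\theta e^{-\theta y}\,\tilde P(0<\xi\le y)\,dy\sim\frac{e^{-H_n}}{\sqrt{4\pi a}}.\qquad∎$$

**Proof of Corollary 4.** For (a) and (b) it suffices to show that (I) and (II) imply $\kappa\le0$.

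(a) Here $n/a=w\to\infty$. By dominated convergence,

$$\varphi_n(\theta)\le wE\big[e^{\theta\min(X/w,1)}-1\big]\to\theta EX=0.$$

(b) Let $\psi=-\log\bar F$. By (I), $\psi(t_{2n})-\psi(t_n)\le1+t_{2n}/\sqrt n$ for large $n$. The right side grows geometrically along powers of $2$. Summing gives $a_n\le\psi(t_n)=O(t_n/\sqrt n)$. So $na_n/t_n^2\to0$, and $\kappa=0$ by Theorem 3.

(c) By (a) and Theorem 2, it suffices to show that the two stated conditions are equivalent to (I) and (II′) with $t_n=n$ and $b_n=\sqrt n$.

The first stated condition follows from (I), applied twice with $n=\lfloor x/2\rfloor$. The second follows from (II′) with $n=\lfloor x\rfloor$.

Conversely, the first condition at $x=s+\sqrt s$ gives (I). For (II′), use $n\bar F(\sqrt n)\to0$ and, for $s\ge n$,

$$K(\sqrt n,s)\le2\bar F(\sqrt n)\bar F(s-\sqrt s)+K(\sqrt s,s).\qquad∎$$

## 8. Two examples

In both examples $x_1$ is large. On $[0,\infty)$, the function $\log\bar F$ is continuous, linear on the intervals listed, and constant between them. The remaining mass is placed at the negative point that makes $EX=0$. We use the bound, valid for any $y$,

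$$K(\sqrt n,s)\le2\bar F(\sqrt n)\bar F(s-y)+2\bar F(y)\bar F(s/2). \tag{16}$$

### Example 1: (II′) is not redundant, and the gain over [DDS] can be polynomial

Let $x_{j+1}=x_j^{7/4}$, $z_j=x_j^{3/2}$ and $p_j=x_j^{-4}$. Let $\bar F$ fall from $p_j$ to $2p_{j+1}$ on $[x_j,2x_j]$, and from $2p_{j+1}$ to $p_{j+1}$ on $[z_j,z_j+x_j]$. Then $\bar F(x)=O(x^{-4})$, the hazard rate is $O(x^{-2/3})$, and $-\log\bar F(x)=O(\log x)$.

For $t_n=n$, condition (I) holds and $na_n/t_n^2\to0$. But at $x=2x_j$,

$$xK(\sqrt x,x)\ge2x_jp_j^2=\bar F(x).$$

So (R) fails for every linear threshold.

Now take $y=s^{2/3}$ in (16). The first term is $o(\bar F(s)/n)$. If $s$ lies in no interval $[x_j,4x_j]$, then $\bar F(s/2)\le2\bar F(s)$, and the second term is $O(s^{-8/3}\bar F(s))$. If $s\in[x_j,4x_j]$, the second term is at most $8p_j^2=O(\bar F(s)/s)$. By Corollary 4(b), (R) holds for $t_n=n\log(n+1)$. In particular, $F$ is subexponential, by [CH, Theorem 1.1].

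Theorem 2.1 of [DDS] requires a sequence $h_n$ with $\sup_{x\ge h_n}nK(h_n,x)/\bar F(x)\to0$. It also requires that shifts of order $h_n$ be invisible beyond the boundary. At $n=\lfloor x_j\rfloor$, the first requirement forces $h_n>x_j$. The second then forces the boundary to exceed $z_j\ge n^{3/2}$.

### Example 2: (P) cannot be dropped from Theorem 1(b)

Let $x_{j+1}=x_j^{5/4}$ and $p_j=x_j^{-2.1}$. Let $\bar F$ fall from $p_j$ to $p_{j+1}$ on $[x_j,1.1x_j]$. The variance is finite and the hazard rate is $O(x^{-1}\log x)$.

Put $n_j=\lfloor x_j^{1.9}\rfloor$, and $t_n=3x_j$ for $n_{j-1}<n\le n_j$. Since $t_n\ge n^{1/1.9}$, we have $S_n/t_n\to0$ in probability, and (I) holds. Also $na_n/t_n^2\to0$, so $\kappa\le0$ by (15).

To check (II′), let $s\ge3x_j$. If $s$ lies in no interval $[x_i,2.2x_i]$, then

$$K(\sqrt n,s)\le2\bar F(\sqrt n)\bar F(s/2)=2\bar F(\sqrt n)\bar F(s).$$

Otherwise $s\in[x_i,2.2x_i]$ with $i>j$, and (16) with $y=s^{0.9}$ gives

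$$\frac{nK(\sqrt n,s)}{\bar F(s)}\le o(1)+\frac{2np_i^2}{p_{i+1}}\le o(1)+2x_j^{1.9-1.96875}\to0.$$

So (II′) holds, and hence (II) holds by (3). Yet for $n=n_j$,

$$P(S_n>t_n)\ge\binom n3p_j^3\,P(S_{n-3}\ge0,\ M_{n-3}\le x_j)\asymp x_j^{-0.6},$$

while $n\bar F(t_n)\sim x_j^{-0.725}$. Three jumps are much more likely than one, and (R) fails.
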